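# Constantly curved holomorphic spheres of large degree in complex Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delisle, Hussin and Zakrzewski conjectured that a holomorphic 2-sphere of constant curvature in the complex Grassmannian $G(k,n)$ has degree at most $k(n-k)$, and that every degree up to $k(n-k)$ occurs. We prove that, for fixed $k\ge2$ and $n\to\infty$, every degree up to $(2k-1-o(1))n$ occurs. Thus, for each $k\ge2$ and all large $n$, the first conjecture is false and the second is true.

## 1. Introduction

Give $G(k,n)$ the metric induced, through the Plücker embedding, by the Fubini–Study metric of holomorphic sectional curvature 4. A *constantly curved sphere* is a holomorphic immersion $\mathbb{CP}^1\to G(k,n)$ of constant Gauss curvature. If its degree is $d$, its curvature is $4/d$. The osculating spaces of the Veronese curve give an example of degree $k(n-k)$. In 2012, Delisle, Hussin and Zakrzewski [3] made two conjectures.

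**Conjecture 1.** Every constantly curved sphere in $G(k,n)$ has degree at most $k(n-k)$.

**Conjecture 2.** Every degree $1\le d\le k(n-k)$ occurs.

**Previous results.** Both conjectures hold for $k=1$, by Calabi's rigidity theorem [1]. They hold for $G(2,4)$ by Li–Yu [9], and for $G(2,5)$ by Jiao–Peng [8], Delisle–Hussin–Zakrzewski [3] and He [5].

Conjecture 1 holds for homogeneous spheres in $G(2,n)$, by work of Peng–Xu and of Fei (see the account in [4]). Fei, He and Wang [4] proved it for totally unramified spheres in $G(2,6)$ whose second fundamental form has constant norm. For Conjecture 2, the paper [3] gives a numerical solution of degree 7 in $G(2,6)$ and leaves degree $2n-5$ in $G(2,n)$ open in general. To my knowledge, no example of degree greater than $k(n-k)$ was known in any Grassmannian.

**New results.**

**Theorem 1.** *Let $k\ge2$ and $\varepsilon>0$. For all $n\ge n_0(k,\varepsilon)$, the Grassmannian $G(k,n)$ contains an embedded constantly curved sphere of every degree*
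$$1\le d\le(2k-1-\varepsilon)n.$$

Taking $\varepsilon=1/2$ gives the following.

**Corollary 2.** *For every $k\ge2$ and all sufficiently large $n$, Conjecture 1 is false and Conjecture 2 is true for $G(k,n)$.*

For example, $G(2,n)$ contains constantly curved spheres of degree $(3-o(1))n$, whereas the conjectured maximum is $2n-4$.

The proof is asymptotic. It does not identify the smallest counterexample to Conjecture 1, and for each $k$ it leaves Conjecture 2 undecided for finitely many $n$.

**Method.** The starting point is the *diagonal family* with which Chi, Xie and Xu [2] constructed nonhomogeneous spheres of degree 6 in $G(2,5)$. The Plücker coordinates of these curves are monomials. The orthogonality conditions in Calabi's theorem are then automatic, and only $d+1$ length conditions remain. Monomial curves also appear in [3], but [2] shows that the length conditions have considerable freedom once the moduli and the complex phases of the coefficients are varied together.

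We use this freedom in all $G(k,n)$. Diagonal curves with given exponents depend on about $(2k-1)n$ real parameters, so Theorem 1 asymptotically reaches the parameter count. We do not claim a matching upper bound.

## 2. Reduction and notation

**Theorem 3.** *Let $k\ge2$ and $\varepsilon>0$. For all large $d$ there is a polynomial $P(x)=\sum_jP_jx^j$, with positive semidefinite Hermitian $k\times k$ coefficients, such that*
$$\det P(x)=(1+x)^d,\qquad \sum_j\operatorname{rank}P_j\le\Big(\frac1{2k-1}+\varepsilon\Big)d.$$

*Proof of Theorem 1 from Theorem 3.* Suppose $n\ge\sum_j\operatorname{rank}P_j$. Write $P(x)=\sum_{r=1}^nx^{a_r}v_rv_r^\dagger$ with $v_r\in\mathbb C^k$, and put
$$W(z)=(z^{a_1}v_1,\dots,z^{a_n}v_n).$$
Then $\det WW^\dagger=(1+|z|^2)^d$.

Each maximal minor of $W$ is a monomial. So the Plücker vector is $\sum_m\xi_mz^m$ with mutually orthogonal $\xi_m$, and Cauchy–Binet gives $|\xi_m|^2=\binom dm$. This is the Veronese embedding of degree $d$. Hence the row space of $W$ is an embedded constantly curved sphere of degree $d$ in $G(k,n)$.

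Applying Theorem 3 with a smaller $\varepsilon$ gives all degrees $d_0\le d\le(2k-1-\varepsilon)n$, where $d_0=d_0(k,\varepsilon)$. Every $d\le n-k$ is realized by the direct sum of a Veronese curve and a constant $(k-1)$-plane. So $n_0=d_0+k$ suffices. ∎

**Notation.** We write $\mathrm i=\sqrt{-1}$, $\mu_N$ for the group of $N$-th roots of unity, and $\mathbf e_1,\dots,\mathbf e_k$ for the standard basis. Put $E_c=\mathbf e_c\mathbf e_c^\dagger$. Matrices carry the operator norm. Define the $k\times(k-1)$ matrices
$$J_0=(\mathbf e_1,\dots,\mathbf e_{k-1}),\qquad J_1=(\mathbf e_2,\dots,\mathbf e_k).$$

For a $k\times(k-1)$ matrix $U$, let $\sigma(U)$ be its least singular value. Define the row vector $\operatorname{cof}U$ by $\det(U\,|\,u)=(\operatorname{cof}U)u$. Its norm is the product of the singular values, so
$$\sigma(U)^{k-1}\le|\operatorname{cof}U|\le\sigma(U)|U|^{k-2}.\tag{1}$$

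For a matrix polynomial or Laurent polynomial $F$, put $F^*(x)=F(\bar x)^\dagger$. If $F$ is a polynomial of degree at most $N$, write
$$F(x)=\sum_j\binom NjF[j]_N\,x^j,\qquad\|F\|_N=\max_j|F[j]_N|.$$
Then $\|FF'\|_{N+N'}\le\|F\|_N\|F'\|_{N'}$ and $\|F\|_{N+1}\le\|F\|_N\le(N+1)\|F\|_{N+1}$. Also
$$\sup_x\frac{|F(x)|}{(1+|x|)^N}\le\|F\|_N\le(N+1)\sup_x\frac{|F(x)|}{(1+|x|)^N},\tag{2}$$
where the second inequality is Cauchy's estimate on $|x|=j/(N-j)$.

Throughout, $D$ is a large integer. A quantity is *negligible* if it is $O(D^{-m})$ for every $m$. We put
$$F^\flat(x)=\frac{F(x)}{(1+|x|)^{D-2}}.$$
For polynomials of degree at most $D$,
$$(FF')[j]_{2D}=\sum_iH_j(i)F[i]_DF'[j-i]_D,\qquad H_j(i)=\frac{\binom Di\binom D{j-i}}{\binom{2D}j}.\tag{3}$$
We omit the subscripts $D$ and $2D$ when they are clear.

We use Hoeffding's inequality [6]. For a binomial variable with $N$ trials, each tail at distance $v$ from the mean has mass at most $e^{-2v^2/N}$. The same holds for the hypergeometric distribution $H_j$, with $N=j$ and mean $j/2$.

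**Plan.** We take $P=UU^*+(1+x)^\iota uu^*$, where $\iota\in\{0,1\}$, $u$ is a column, and
$$U=U_0+B+S+G+X$$
has $k-1$ columns. Here $U_0$ comes from a direct sum of Veronese curves. The other terms have the following roles.

- $B$ brings most coefficients of $P$ close to a periodic pattern of $k$ rank-one matrices followed by $k-1$ zero matrices.
- $S$ is sparse and makes the linearized rank conditions solvable.
- $G$ is tiny and allows $u$ to be chosen so that the determinant is exact.
- $X$ is found by Brouwer's theorem and makes the rank conditions exact.

## 3. Making the determinant exact

Let $D_1,\dots,D_{k-1}\in\{D-1,D\}$ and $D_k=D-1$. Put
$$U_0=J_0\operatorname{diag}\big((1+x)^{D_1},\dots,(1+x)^{D_{k-1}}\big).$$
Define $\rho(x)\in[0,\infty]$ and the set $\mathcal Z$ by
$$\cosh\rho=\frac{1+|x|}{|1+x|},\qquad\mathcal Z=\{x:\rho(x)\le D^{-2/5}\}.$$

**Proposition 4.** *There is an integer $K=K(k)\ge5$ such that the following holds for large $D$. Let $F$ be a $k\times(k-1)$ matrix polynomial with $\deg F\le D-2$, $\|F\|_D\le D$, and $|F^\flat|\le D^{-K}$ on $\mathcal Z$. Then there is $G$, with $\deg G\le D-2$ and $|G^\flat|\le kD^{-5}$ on $\mathbb C$, that has the following property.*

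*Put $U_1=U_0+F+G$. Call $X$ admissible if $\deg X\le D-2$, $\|X\|_D\le1$, and*
$$|X^\flat|\le D^{-K}\ \text{on }\mathcal Z,\qquad|X^\flat|\le\max\{D^{-K},\tfrac12\sigma(U_1^\flat)\}\ \text{on }\mathbb C.$$
*For every admissible $X$ there is a polynomial column $u$ of degree at most $D-1$, depending continuously on $X$, such that*
$$\det(U_1+X\,|\,u)=(1+x)^{D_1+\dots+D_k},\qquad\|u-(1+x)^{D-1}\mathbf e_k\|_{D-1}\le D^{-3}.$$

*Proof.* Symbols introduced in this proof are local to it. We choose a large integer $b$, then a much larger integer $A$, both depending only on $k$, and put $K=(A+1)^2+2b^2$. We write $f\lesssim g$ if $f\le D^Cg$ for large $D$, where $C$ depends on $k$ but **not** on $A$ or $b$. Put
$$N=D-2,\qquad\tau=D^{-2b^2},\qquad\epsilon=D^{-(b-1)^2/2},\qquad\rho_s=s\sqrt{(\log D)/D}.$$

Use the coordinate $t=(x-1)/(x+1)$. Then $1/(1+x)=(1-t)/2$ and
$$a:=\cosh\rho=\tfrac12(|1-t|+|1+t|),\qquad a-1\le|1-t|\le a+1.$$
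The function $a$ is 1-Lipschitz in $t$ and comparable to $1+|t|$. The Chebyshev polynomials satisfy $\sinh(l\rho)\le|T_l(t)|\le e^{l\rho}$.

For $|l|\le N$ with $l\equiv N\pmod2$, put
$$\gamma_l=2^{-N}\binom N{(N+l)/2},\qquad p_\rho(l)=\gamma_le^{l\rho}a^{-N}.$$
Then $p_\rho$ is the law of a sum of $N$ independent signs of mean $\tanh\rho$. For fixed $\lambda$ and $s$, Stirling's formula gives
$$p_{\rho_s}(l)=D^{-(\lambda-s)^2/2-1/2+o(1)}\quad\text{when } l=\lambda\sqrt{D\log D}+O(1).\tag{4}$$

Choose $l_0=A\sqrt{D\log D}+O(1)$ and $l_1=(A+b)\sqrt{D\log D}+O(1)$, both congruent to $N$ modulo 2. Set
$$G=D^{-5}(1+x)^N\Big(\gamma_{l_0}T_{l_0}(t)J_1+\sum_{l\ge l_1}\gamma_lT_l(t)\Xi_l\Big),$$
where the $k\times(k-1)$ matrices $\Xi_l$ have entries in the unit disc. This is a polynomial in $x$ of degree at most $N$, and $|G^\flat|\le kD^{-5}$.

*Step 1: choice of the $\Xi_l$.* We arrange that
$$\sigma(U_1^\flat)\ge2\tau\quad\text{where }\rho\ge\rho_A.\tag{5}$$
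In this region $1+|x|\le2a/(a-1)\le D$. On the disc $|x|\le D$, the Lipschitz constant of $U_1^\flat$ is $\lesssim1$. It therefore suffices to have $\sigma(U_1^\flat)>3\tau$ on a fixed net of $\lesssim\tau^{-2}$ points $x\ne-1$ of the region.

Choose all entries of all $\Xi_l$ independently and uniformly in the unit disc, and fix a point of the net. The mass $\sum_{l\ge l_1}p_\rho(l)$ increases with $\rho$. By (4), some $l\ge l_1$ therefore has $p_\rho(l)\gtrsim D^{-b^2/2}$. Condition on all the matrices except this $\Xi_l$. The entries of $U_1^\flat(x)$ are then independent and uniform in discs of radius $\varrho\gtrsim D^{-b^2/2}$.

If $\sigma(U_1^\flat(x))\le3\tau$, some column lies within $3\sqrt k\,\tau$ of the span of the others. That span has complex codimension at least 2, so this event has probability $O((\tau/\varrho)^4)$. Summing over the net, the probability of failure is $\lesssim\tau^2D^{2b^2}=D^{-2b^2}$. For large $b$ this is less than 1. Fix $\Xi_l$ satisfying (5).

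Now let $X$ be admissible, and put
$$V(t)=(U_1+X)(x)\operatorname{diag}\big((1+x)^{-D_c}\big)_{c<k},\qquad m=\operatorname{cof}V,\qquad f=1-m\mathbf e_k.$$
Column $c$ of $V$ is a polynomial in $t$ of degree at most $D_c$, and its norm is $\lesssim a^{D_c}$. With $N_0=\sum_{c<k}D_c$, it follows that $|f|,|m|,|m'|\lesssim a^{N_0}$ everywhere. For $m'=dm/dt$ we used Cauchy's estimate on discs of radius $1/D$.

*Step 2: the region $\rho\ge\rho_A$.* By (5) and admissibility, $\sigma((U_1+X)^\flat)\ge\tau$. Since $1+|x|\le D$, this gives
$$\sigma(V)\gtrsim\tau a^{D-1},\qquad|m|\gtrsim\tau^{k-1}a^{N_0}.$$
Here $a^{D-4}\ge D^{A^2/3}$. Choose $A$ so that $\tau^{1-2k}D^{-A^2/3}\le\epsilon$. Then
$$\frac{|f|}{|m|}\lesssim\epsilon a^{D-1},\qquad\frac{|f||m'|}{|m|^2\sigma(V)}\lesssim\epsilon a^{-3}.\tag{6}$$

*Step 3: the region $\rho\le\rho_{A+1}$.* Put $\beta=\max(1,\gamma_{l_0}e^{l_0\rho})$ and write
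$$V=J_0+J_1\operatorname{diag}(v_c)+\mathcal E,\qquad v_c=D^{-5}\Big(\frac{1-t}2\Big)^{D_c-N}\gamma_{l_0}T_{l_0}(t).$$
We claim that $|\mathcal E|\lesssim\epsilon\beta$. The contribution of $F+X$ is $O(D^{-K}a^N)=O(\epsilon)$, by the hypotheses on $\mathcal Z$. For the terms with $l\ge l_1$, note that the ratio $\sum_{l\ge l_1}p_\rho(l)/p_\rho(l_0)$ increases with $\rho$. At $\rho_{A+1}$ it is at most $\epsilon D^{1+o(1)}$, by Hoeffding's inequality and (4). This proves the claim.

The cofactor row of $J_0+J_1\operatorname{diag}(v_c)$ has last entry 1 and first entry $\pm\prod_cv_c$. If $\beta>1$, then $l_0\rho\ge1$. In that case $|T_{l_0}|\ge e^{l_0\rho}/3$ and $|1-t|\ge\rho^2/2\gtrsim1$, so $|v_c|\gtrsim\beta$. Thus this cofactor row always has norm $\gtrsim\beta^{k-1}$.

Since $|V|\lesssim\beta$, for large $b$ we obtain, using (1),
$$\beta^{k-1}\lesssim|m|\lesssim\beta^{k-1},\qquad|f|\lesssim\epsilon\beta^{k-1},\qquad\sigma(V)\gtrsim\beta.$$
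Moving $t$ by at most $D^{-2}$ changes $\rho$ by at most $2/D$, and hence changes $\beta$ by a bounded factor. Cauchy's estimate gives $|m'|\lesssim\beta^{k-1}$ for $\rho\le\rho_A$. Therefore $m$ has no zeros, and (6) holds on the whole $t$-plane.

*Step 4: correction.* We use the $\bar\partial$ method familiar from the corona problem [7]. Put $y_0=fm^\dagger/|m|^2$, so that $my_0=f$. Then $m\,\bar\partial y_0=0$, so $\bar\partial y_0=Vg$ for a unique smooth $g$. Since $|\bar\partial y_0|\le2|f||m'|/|m|^2$, (6) gives
$$|y_0|\lesssim\epsilon a^{D-1},\qquad|g|\lesssim\epsilon a^{-3}.$$

The Cauchy transform $g_1=g*\frac1{\pi t}$ satisfies $\bar\partial g_1=g$ and $|g_1|\lesssim\epsilon/a$. Hence $y=y_0-Vg_1$ is entire, $my=f$, and $|y|\lesssim\epsilon a^{D-1}$. So $y$ is a polynomial of degree at most $D-1$, and $\det(V\,|\,\mathbf e_k+y)=1$.

Put $u=(1+x)^{D-1}(\mathbf e_k+y(t))$. This gives the required determinant. By (2), $\|u-(1+x)^{D-1}\mathbf e_k\|_{D-1}\lesssim\epsilon$, so this norm is at most $D^{-3}$ for large $b$. Continuity in $X$ follows from the formula for $y$ by dominated convergence. ∎

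## 4. Two algebraic lemmas

Put $L=2k-1$. Define a periodic pattern by
$$w_j=\begin{cases}E_c&\text{if }j\equiv c\pmod L,\ 1\le c\le k,\\0&\text{otherwise,}\end{cases}\qquad\Pi_j=I-w_j.$$
Let $\mathcal N_j$ be the real space of Hermitian matrices $e$ with $e=\Pi_je\Pi_j$. For a Laurent polynomial $Y=\sum Y_jz^j$ with Hermitian coefficients, put $\Pi Y=\sum\Pi_jY_j\Pi_jz^j$.

Let $\mathcal N=\bigoplus_j\mathcal N_jz^j$, and let $\mathcal M$ be the space of complex $k\times(k-1)$ Laurent polynomial matrices. Both are free modules over $\mathcal R=\mathbb R[z^L,z^{-L}]$, and
$$\operatorname{rank}\mathcal N=k(k-1)^2+(k-1)k^2=k(k-1)L=\tfrac12\operatorname{rank}\mathcal M.$$
This equality is where the value $L=2k-1$ enters.

**Lemma 5.** *Let $M$ be odd and coprime to $L$. There are $V_0,V_1\in\mathcal M$, polynomial in $z^M$, and a nonzero $\varphi\in\mathcal R$ divisible by $z^{LM}-1$, with the following properties.*

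*(a) For the map*
$$\Psi:\mathcal M\to\mathcal N^2,\qquad\Psi(X)=\big(\Pi(XV_s^*+V_sX^*)\big)_{s=0,1},$$
*there is an $\mathcal R$-linear map $\Psi':\mathcal N^2\to\mathcal M$ with $\Psi\Psi'=\varphi\cdot\mathrm{id}$.*

*(b) There is $c_0>0$ such that, for $|z|=1$ and $s_0,s_1\in\mathbb C$,*
$$\sigma(s_0V_0(z)+s_1V_1(z))\ge c_0|\varphi(z)|\max(|s_0|,|s_1|).$$

*Proof.* The polynomials $f_a(\omega)=(\omega+a)^{k-1}$, $1\le a\le k$, form a basis of the polynomials of degree less than $k$. Each has nonzero constant and leading coefficients. Fix $c\in\{1,\dots,k\}$ and consider the $L$ polynomials
$$\omega^cf_a\quad(1\le a\le k),\qquad\omega^af_a\quad(a\ne c).\tag{7}$$
The first group spans $\omega^c,\dots,\omega^{c+k-1}$. Adjoin the second group in the order $a=c-1,\dots,1$ and then $a=c+1,\dots,k$. Each step adds one new monomial, so (7) is a basis of the span of $\omega,\dots,\omega^L$. In particular, these polynomials are linearly independent as functions on $\mu_L$.

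Let $\alpha_\omega=(f_1(\omega),\dots,f_k(\omega))$, a nonzero row. We claim that, for $z_0\ne0$,
$$\Pi Y=0\ \text{ and }\ \alpha_\omega Y(z_0\omega)=0\ \ (\omega\in\mu_L)\quad\Longrightarrow\quad Y(z_0\omega)=0\ \ (\omega\in\mu_L).\tag{8}$$
Indeed, if $\Pi Y=0$, then the $(a,c)$ entry of $Y(z_0\omega)$ has the form $y_a\omega^c+y_a'\omega^a$ for $a\ne c$, and $y_c\omega^c$ for $a=c$. So (8) follows, one column at a time, from the independence of (7).

Choose $k\times(k-1)$ matrices $A_\omega$ of full rank with $\alpha_\omega A_\omega=0$. The $M$-th powers of the $2L+1$ points $1$ and $\pm\mathrm i\omega$, $\omega\in\mu_L$, are distinct. By interpolation, choose $V_0,V_1$, polynomial in $z^M$, with
$$V_0(\mathrm i\omega)=V_1(-\mathrm i\omega)=A_\omega,\qquad V_0(-\mathrm i\omega)=V_1(\mathrm i\omega)=0,\qquad V_s(1)=J_s.$$

Suppose $\Psi(X)=0$. At $z=\mathrm i\omega$, the matrix $XV_0^*+V_0X^*$ equals $A_\omega X^*(\mathrm i\omega)$. By (8), $X^*(\mathrm i\omega)=0$. Using $V_1$ in the same way gives $X^*(-\mathrm i\omega)=0$. So $X$ is divisible by $z^{2L}+1\in\mathcal R$, and the quotient again lies in $\ker\Psi$. Repeating this forces $X=0$.

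Thus $\Psi$ is an injective map between free modules of equal rank. With respect to any bases, $\det\Psi\ne0$.

Next write
$$\operatorname{cof}(s_0V_0+s_1V_1)=(s_0^{k-1},s_0^{k-2}s_1,\dots,s_1^{k-1})\,C(z).$$
The matrix $C(1)$ is a signed permutation matrix, so $\varphi_1=\det C$ is a nonzero polynomial. Cramer's rule and (1) give (b) with $\varphi_1$ in place of $\varphi$. Now take
$$\varphi=(z^{LM}-1)\det\Psi\prod_{\omega\in\mu_L}\varphi_1(\omega z)\varphi_1^*(\omega z),$$
and take for $\Psi'$ the appropriate multiple of the adjugate of $\Psi$. ∎

The next lemma moves the obstruction caused by $\varphi$ onto a sparse set of coefficients.

**Lemma 6.** *Let $0\ne\Theta\in\mathcal R$ with $\Theta(1)=0$. For every sufficiently large prime $p$ there are $Q_j\in\mathbb R[z^p,z^{-p}]$, $j\in\mathbb Z$, such that*
$$z^j-Q_j\in z^j\Theta\mathcal R,\qquad Q_{j+Lp}=z^{Lp}Q_j.$$
*If $Q_{j,m}$ is the coefficient of $z^m$ in $Q_j$, then $\sum_jQ_{j,m}=p$ whenever $p\mid m$.*

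*Proof.* Regard $\Theta$ as a Laurent polynomial in $\zeta=z^L$. For a large prime $p$, the map $\zeta\mapsto\zeta^p$ is injective on its nonzero roots and has nonzero derivative there. By Hermite interpolation, each power of $\zeta$ is congruent modulo $\Theta$ to a polynomial in $\zeta^p$. Taking real parts of the coefficients makes this polynomial real.

For $0\le j<Lp$, write $z^j=z^{j'}\zeta^v$ with $p\mid j'$, and replace $\zeta^v$ by such a polynomial. This defines $Q_j$, and we extend by periodicity.

Let $p\mid m$. Only $j\equiv m\pmod L$ contribute to $\sum_jQ_{j,m}$, and for these $j$ all exponents of $Q_j$ are congruent to $m$ modulo $Lp$. These $j$ form $p$ classes modulo $Lp$. By periodicity, each class contributes $Q_j(1)=1$. ∎

## 5. The construction

### 5.1 Constants

Fix $0<\delta<1/20$ and make the following choices in order.

1. Choose distinct primes $p_1,p_2>\max(L,1/\delta)$, and put $M=p_1p_2$.
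2. Take $V_0,V_1,\varphi$ from Lemma 5, and $K$ from Proposition 4.
3. Put $R=3K+6$ and $R'=10(R+1)(K+1)$.
4. Apply Lemma 6 to $\Theta=\varphi^{R+R'+1}$, with a prime $p_3>\max(L,1/\delta)$.

For $r\in\mathbb Z$ put $\Phi_r=(z^{LM}-1)^RV_{r\bmod2}$. By Lemmas 5(a) and 6, there are real-linear maps $\mathcal X_{j,r}:\mathcal N_j\to\varphi^{R'}\mathcal M$ such that $\mathcal X=\mathcal X_{j,r}(e)$ satisfies
$$\Pi(\mathcal X\Phi_r^*+\Phi_r\mathcal X^*)=(z^j-Q_j)e,\qquad\Pi(\mathcal X\Phi_{r\pm1}^*+\Phi_{r\pm1}\mathcal X^*)=0.\tag{9}$$
Explicitly, put $(z^j-Q_j)e$ in the slot $r\bmod2$ and zero in the other, apply $\Psi'$, and divide by $\varphi\,(z^{LM}-1)^R$. By periodicity, $\mathcal X/\varphi^{R'}$ has exponents $j+O(1)$ and coefficients $O(|e|)$.

From now on, implied constants depend only on these fixed choices. Given a large $d$, put $D=\lfloor d/2k\rfloor+1$ and write
$$d=2(D_1+\dots+D_k)+\iota,\qquad\iota\in\{0,1\},$$
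with the $D_c$ as in Section 3. This is possible because $2k(D-1)\le d<2kD$. Put
$$\eta=D^{-2},\qquad\kappa=\delta^2/6.$$

### 5.2 Localization

For $x\in\mathbb C$ write $q=|x|/(1+|x|)$ and $\theta=\arg x\in(-\pi,\pi]$. For $\deg F\le D$ put $\widehat F(z)=\sum_iF[i]_Dz^i$.

**Lemma 7.** *Fix $\alpha\ge\delta$. Suppose $\|F\|_D=O(1)$ and $F[i]=0$ unless $i/D\in[\alpha,1-\alpha]$. Then $F^\flat(x)$ is negligible for $q\notin[\alpha-\delta/2,\,1-\alpha+\delta/2]$. For all $x$,*
$$|F^\flat(x)|\le C\max_{|v|\le D^{-1/3}}|\widehat F(e^{\mathrm i(\theta+v)})|+\text{negligible}.$$

*Proof.* The first assertion is Hoeffding's inequality with $D-2$ trials. For the remaining $x$, $|x|$ is bounded, and
$$\frac{F(x)}{(1+|x|)^D}=\frac1{2\pi}\int_{-\pi}^\pi\widehat F(e^{\mathrm i(\theta+v)})(1-q+qe^{-\mathrm iv})^D\,dv.$$
Now use $|1-q+qe^{-\mathrm iv}|\le e^{-c_0v^2}$, where $c_0=c_0(\delta)>0$. ∎

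Define
$$\mathcal A=\big\{x:\ q\notin[\delta/2,1-\delta/2]\ \text{ or }\ \operatorname{dist}(e^{\mathrm i\theta},\mu_{LM})\le2D^{-1/3}\big\}.$$
We have $\tanh^2\rho=4q(1-q)\sin^2(\theta/2)$. So if $q\in[\delta/2,1-\delta/2]$ and $|\theta|\ge D^{-1/3}$, then $x\notin\mathcal Z$ and $U_0^\flat(x)$ is negligible. In particular $\mathcal Z\subset\mathcal A$.

We shall use the following consequence of (2). If $\|F\|_D,\|F'\|_D=O(1)$, then
$$\|FF'\|_{2D}=O\Big(D\sup_x\min\{|F^\flat(x)|,|F'^\flat(x)|\}\Big).\tag{10}$$

### 5.3 The periodic part $B$

Put $d_c=2D_c$ for $c<k$, and $d_k=2D_k+\iota$. Define
$$P^0=\operatorname{diag}\big((1+x)^{d_c}\big),\qquad\Lambda_i=\operatorname{diag}\Big(\tbinom{d_c-D}i\Big/\tbinom Di\Big).$$
By (3), $P^0[j]=\sum_iH_j(i)\Lambda_i$. The entries of $\Lambda_i$ are polynomials in $i/D$ of degree at most 2, with bounded coefficients. Moreover $\Lambda_i\ge3\kappa I$ for $i\le(1-\delta)D$.

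For a real diagonal matrix $\Lambda=\operatorname{diag}(\lambda_c)$ put
$$Z_j(\Lambda)=p_1\mathbf 1_{p_1\mid j}\sum_{c<k}\Big(\lambda_c-\eta-\frac\kappa L\Big)E_c+p_2\mathbf 1_{p_2\mid j}\big(\lambda_k-\eta-\kappa\mathbf 1_{j\equiv k\ (L)}\big)E_k.$$
If $\Lambda\ge3\kappa I$, then $Z_j(\Lambda)\ge0$ for all $j$, and $Z_j(\Lambda)\ge\kappa I$ when $M\mid j$.

The diagonal entries of $\kappa w_j+\eta I+Z_j(\Lambda)-\Lambda$ are
$$\kappa\big(\mathbf 1_{j\equiv c\ (L)}-\tfrac1L\big)+(p_1\mathbf 1_{p_1\mid j}-1)\big(\lambda_c-\eta-\tfrac\kappa L\big)\qquad(c<k),$$
$$(p_2\mathbf 1_{p_2\mid j}-1)\big(\lambda_k-\eta-\kappa\mathbf 1_{j\equiv k\ (L)}\big)\qquad(c=k).$$
As functions of $j$, the former have frequencies in $(\mu_L\cup\mu_{p_1})\setminus\{1\}$. The latter has frequencies in the disjoint set $\mu_{Lp_2}\setminus\mu_L$. Hence
$$\kappa w_j+\eta I+Z_j(\Lambda)=\Lambda+\sum_{\omega\in\mu_{LM}\setminus\{1\}}\omega^jW_\omega(\Lambda),\tag{11}$$
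where $W_\omega$ is affine in $\Lambda$ and $W_{\bar\omega}=W_\omega^\dagger$. Put $C_\omega=J_0$ for $\omega\in\mu_L\cup\mu_{p_1}$, and $C_\omega=J_1$ otherwise. Then $W_\omega C_\omega C_\omega^\dagger=W_\omega$.

Fix a smooth $\chi:\mathbb R\to[0,1]$, supported in $[\delta,1-\delta]$ and equal to 1 on $[2\delta,1-2\delta]$. Write $\chi_i=\chi(i/D)$ and define
$$B[i]_D=\chi_i\sum_{\omega\in\mu_{LM},\ \operatorname{Im}\omega>0}\big(\omega^iW_\omega(\Lambda_i)+\omega^{-i}I\big)C_\omega.$$

Each term of $B$ or $B^*$ has normalized coefficients $\omega^ig(i/D)$, where $\omega\ne1$ and $g$ is smooth and compactly supported, with bounded derivatives of each order. By repeated summation by parts, its transform is negligible at points of the unit circle with $|\omega z-1|\ge D^{-1/3}$.

By Lemma 7, $B^\flat$ is negligible on $\mathcal Z$ and outside $\mathcal A$. By (10), $\|U_0B^*\|_{2D}$ is negligible, and so is the norm of every product of two terms with different frequencies.

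Since $LM$ is odd, no frequency equals $-1$. Collect the products of equal frequency in $BB^*$, using (3), (11) and $H_j(i)=H_j(j-i)$. Up to a negligible error, this gives
$$(P^0+BB^*)[j]=\sum_iH_j(i)\Big[(1-\chi_i\chi_{j-i})\Lambda_i+\chi_i\chi_{j-i}\big(\kappa w_j+\eta I+Z_j(\Lambda_i)\big)\Big].\tag{12}$$

### 5.4 The sparse part $S$

Choose a multiple $h$ of $LM$ with $h\sim D^{1/2}(\log D)^{1/4}$. Define $S$ by
$$\widehat S(z)=\sum_{r:\ 4\delta D\le rh\le(1-4\delta)D}z^{rh}\Phi_r(z).$$
Then $\|S\|_D=O(1)$, and $S$ is a polynomial in $x^M$. On the unit circle, $|\widehat S|=O(D|z^{LM}-1|^R)$. Lemma 7 gives
$$|S^\flat|=O(D^{-K-1})\quad\text{on }\mathcal A.\tag{13}$$
So Proposition 4 applies to $F=B+S$. Fix the resulting $G$, and put $U_1=U_0+B+S+G$.

### 5.5 The correction $X$

Put $\Gamma(i,a)=H_{i+a}(a)$, the weight with which the coefficients of indices $i$ and $a$ are multiplied in (3). We need it only for $i,a\in[\delta D,(1-\delta)D]$. We have $\Gamma(i,a)=\Gamma(a,i)=\Gamma(D-i,D-a)$ and $\Gamma(i,i)\asymp D^{-1/2}$. Also
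$$1-\frac{\Gamma(i,a+1)}{\Gamma(i,a)}=\frac{D(a-i)+D-i}{(a+1)(2D-i-a)}.$$
For $a\ge i$ the right side is at least $(a-i)/2D$. Summing logarithms gives
$$\Gamma(i,a)=(1+o(1))\,\Gamma(i,i)\exp\Big(-\frac{D(a-i)^2}{4i(D-i)}\Big)=D^{-1/2+o(1)}\qquad(|a-i|\le2h),\tag{14}$$
$$\Gamma(i,a)\le C\,\Gamma(i,a')\exp\Big(-\frac{(a-i)^2-h^2}{4D}\Big)\qquad(|a'-i|\le h\le|a-i|).\tag{15}$$
Bounded shifts of $i$ and $a$ change $\Gamma$ by a bounded factor. In the range of (14), this factor is $1+O(h/D)$.

Let
$$\mathcal J=\{j\in\mathbb Z\cap[10\delta D,(2-10\delta)D]:\ \operatorname{dist}(j,h\mathbb Z)\ge\delta h\}.$$
For $j\in\mathcal J$, let $r_j$ be the integer with $|j-2r_jh|<h$, and put $i_j=j-r_jh$. Then $i_j$ lies between $r_jh$ and $r_j'h$, where $r_j'$ is one of $r_j\pm1$. All other multiples of $h$ are at distance at least $(1+\delta)h$ from $i_j$. The map $j\mapsto i_j$ is at most two-to-one.

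Let $e=(e_j)$ be a sequence supported in $\mathcal J$, with $e_j\in\mathcal N_j$ and $|e_j|\le2\eta$. Define $X=X(e)$ by
$$\widehat X(z)=\sum_{j\in\mathcal J}\frac{z^{-r_jh}\,\mathcal X_{j,r_j}(e_j)}{\Gamma(i_j,r_jh)}.$$
All estimates below are uniform in $e$. By (14), for large $D$,
$$\|X\|_D\le D^{-7/5},\qquad|\widehat X(z)|\le|\varphi(z)|^{R'}\quad(|z|=1).\tag{16}$$

**Lemma 8.** *Put $(\mathcal Qe)_m=\sum_jQ_{j,m}e_j$. Uniformly in $m$,*
$$\Pi_m\,(XS^*+SX^*)[m]\,\Pi_m=e_m-(\mathcal Qe)_m+o(\eta).$$

*Proof.* Consider the contribution of the $j$-th summand of $X$ and the $r$-th summand of $S$. Write $\mathcal X=\mathcal X_{j,r_j}(e_j)$.

Suppose first that $r\in\{r_j,r_j'\}$. Replace all the weights in (3) by $\Gamma(i_j,rh)$. By (14), the error is at most $\eta D^{-1/2+o(1)}$, and only $O(1)$ such pairs $(j,r)$ contribute to a given $m$. The resulting normalized coefficients have generating function
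$$\frac{\Gamma(i_j,rh)}{\Gamma(i_j,r_jh)}\,z^{(r-r_j)h}(\mathcal X\Phi_r^*+\Phi_r\mathcal X^*).$$
Since $L\mid h$, (9) shows that $\Pi$ sends this to $(z^j-Q_j)e_j$ for $r=r_j$, and to zero for $r=r_j'$. Summing over $j$ gives the main term.

Now consider the other pairs. For given $m$ and $r$, only $O(1)$ values of $j$ contribute. They satisfy
$$(1+\delta)h\le|i_j-rh|=|m-2rh|+O(1).$$
By (15), the total contribution of these pairs is
$$O\Big(\eta\sum_{l\ge0}e^{-((1+\delta+l)^2-1)h^2/4D}\Big).$$
This is $o(\eta)$ because $h^2/D\to\infty$. ∎

**Lemma 9.** *For large $D$, $X$ is admissible, and $|X^\flat|=O(D^{-K-1})$ on $\mathcal A$.*

*Proof.* Put $\gamma=1/(10(R+1))$. The coefficients of $X$ are supported where $i/D\in[4.9\delta,1-4.9\delta]$. By (16) and Lemma 7, $|X^\flat(x)|=O(D^{-K-1})$ if
$$q\notin[4.4\delta,1-4.4\delta]\qquad\text{or}\qquad|\varphi(e^{\mathrm i\theta})|\le D^{-\gamma}.$$
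Since $\varphi$ vanishes on $\mu_{LM}$, these two cases cover $\mathcal A$, and hence $\mathcal Z$.

Let $x$ be any other point, and put $b(i)=\binom Diq^i(1-q)^{D-i}$. Then
$$\frac{S(x)}{(1+|x|)^D}=s_0\Phi_0(e^{\mathrm i\theta})+s_1\Phi_1(e^{\mathrm i\theta})+O(D^{-0.9}),\qquad s_l=\sum_{r\equiv l\ (2)}b(rh)e^{\mathrm irh\theta},$$
where $r$ runs over the range defining $S$. Indeed, $|b(i+1)-b(i)|=O(1/D)$, and the terms with $|rh-qD|>D^{0.55}$ are negligible.

The multiple $rh$ nearest to $qD$ is within $h/2$ of it. By the de Moivre–Laplace estimate, $b(rh)=D^{-1/2+o(1)}$. The other multiples with index of the same parity are at distance at least $3h/2$ from $qD$, and their total weight is $o(b(rh))$. So $\max(|s_0|,|s_1|)\ge D^{-1/2-o(1)}$.

On the unit circle, $|\varphi|=O(|z^{LM}-1|)$. Lemma 5(b) therefore gives
$$\sigma(S^\flat(x))\ge D^{-1/2-o(1)}D^{-\gamma(R+1)}-O(D^{-0.9})\ge D^{-0.7}.$$
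As $x\notin\mathcal A$, both $U_0^\flat(x)$ and $B^\flat(x)$ are negligible. Also $|G^\flat|\le kD^{-5}$. Hence $\sigma(U_1^\flat(x))\ge\frac12D^{-0.7}$, whereas $|X^\flat(x)|=O(D^{-7/5})$. ∎

## 6. Proof of Theorem 3

Put $U=U_1+X(e)$, take $u$ from Proposition 4, and set
$$P=UU^*+(1+x)^\iota uu^*=(U\,|\,u)\operatorname{diag}\big(1,\dots,1,(1+x)^\iota\big)(U\,|\,u)^*.$$
This polynomial has degree at most $2D$ and Hermitian coefficients. It depends continuously on $e$, and for every $e$ it satisfies
$$\det P=(1+x)^d.$$
It remains to choose $e$ so that the coefficients are positive semidefinite and have small total rank.

Expand $P$ and estimate the terms in the norm $\|\cdot\|_{2D}$. The product $(U_0+B)(S+X)^*$ is $O(D^{-K})$, by (10), (13) and Lemma 9. The product $U_0B^*$ is negligible. Terms involving $G$ or $u-(1+x)^{D-1}\mathbf e_k$ are $O(D^{-3})$, and $XX^*$ is $O(D^{-14/5})$. Therefore
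$$P[j]=(P^0+BB^*+SS^*+XS^*+SX^*)[j]+o(\eta).\tag{17}$$

Let $\mathcal C=[6\delta D,(2-6\delta)D]$.

**The two top coefficients.** Column $c$ of $U$ is $(1+x)^{D_c}\mathbf e_c$ plus a polynomial of degree at most $D-2$. So the coefficients of $x^{2D}$ and $x^{2D-1}$ in $UU^*$ are those of $U_0U_0^*$, which are positive semidefinite. The term $(1+x)^\iota uu^*$ contributes nothing to $x^{2D}$ and a positive semidefinite matrix to $x^{2D-1}$.

**The other coefficients outside $\mathcal C$.** Here the terms of (17) that involve $S$ vanish.

If $j\le(2-2\delta)D$, all but a negligible part of the mass of $H_j$ lies in $i\le(1-\delta/2)D$. There the bracket in (12) is at least $\eta I$. So $P[j]\ge(1-o(1))\eta I$.

If $(2-2\delta)D<j\le2D-2$, then $\chi_i\chi_{j-i}=0$ for all $i$. So $P[j]=P^0[j]+o(\eta)$, and
$$P^0[j]\ge\frac{\binom{2D-2}j}{\binom{2D}j}I\ge\frac\eta2I.$$
In both cases $P[j]>0$.

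**The coefficients in $\mathcal C$.** Here $\chi_i\chi_{j-i}=1$ outside a set of negligible $H_j$-mass. Write $P[j]=T_j+Y_j$, where
$$T_j=\sum_iH_j(i)\chi_i\chi_{j-i}Z_j(\Lambda_i)+(SS^*)[j].$$

The distribution $H_j$ is unimodal with maximum $O(D^{-1/2})$, so its mass on any progression of step $h$ is $O(D^{-1/2})$. Hence $(SS^*)[j]=O(D^{-1/2})$. This term vanishes unless $M\mid j$, and when $M\mid j$ the first term of $T_j$ is at least $\kappa I/2$. Thus
$$T_j\ge0,\qquad T_j=0\ \text{ unless }p_1\mid j\text{ or }p_2\mid j.\tag{18}$$
By (12) and (17),
$$Y_j=\kappa w_j+\eta I+(XS^*+SX^*)[j]+o(\eta)=\kappa w_j+O(D^{-7/5}).$$

Define $\nu_j\in\mathcal N_j$ as follows. If $w_j=0$, put $\nu_j=Y_j$. If $w_j=E_c$, let $\nu_j$ be the Schur complement
$$\nu_j=Y_j-\frac{Y_jE_cY_j}{(Y_j)_{cc}},$$
whose denominator is $\kappa+o(1)>0$. In both cases,
$$Y_j\ge0\iff\nu_j\ge0,\qquad\operatorname{rank}Y_j=\operatorname{rank}w_j+\operatorname{rank}\nu_j.\tag{19}$$
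Moreover $\nu_j=\Pi_jY_j\Pi_j+O(D^{-14/5})$. Lemma 8 now gives
$$\nu_j=\eta\Pi_j+e_j-(\mathcal Qe)_j+\varrho_j(e),\tag{20}$$
where $\varrho_j(e)\in\mathcal N_j$ is continuous in $e$ and uniformly $o(\eta)$. Recall that $(\mathcal Qe)_j=0$ unless $p_3\mid j$.

Let
$$\mathcal J'=\{j\in\mathbb Z\cap[12\delta D,(2-12\delta)D]:\ \operatorname{dist}(j,h\mathbb Z)\ge2\delta h\}.$$
Choose $\psi:\mathbb Z\to[0,1]$, supported in $\mathcal J$ and equal to 1 on $\mathcal J'$, with $|\psi_{j+1}-\psi_j|=O(1/h)$. Take
$$e_j=-\eta\psi_j\Pi_j+e_j',$$
where $e'$ ranges over the compact convex set of sequences supported in $\mathcal J\setminus p_3\mathbb Z$ with $e_j'\in\mathcal N_j$ and $|e_j'|\le\eta$.

For large $D$, the continuous map
$$e'\longmapsto\big(-\varrho_j(e)\big)_{j\in\mathcal J\setminus p_3\mathbb Z}$$
sends this set into itself. By Brouwer's theorem it has a fixed point, and necessarily $e'=o(\eta)$ there. Fix this choice.

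The numbers $Q_{j,m}$ are bounded, and they vanish unless $j\equiv m\pmod L$ and $j-m=O(1)$. So (20) and the last assertion of Lemma 6 give, for $j\in\mathcal C$,
$$\nu_j=\begin{cases}\eta(1-\psi_j)\Pi_j&\text{if }p_3\nmid j,\ j\in\mathcal J,\\[2pt]\eta\Pi_j+o(\eta)&\text{if }p_3\nmid j,\ j\notin\mathcal J,\\[2pt]\eta(1-\psi_j+p_3\psi_j)\Pi_j+o(\eta)&\text{if }p_3\mid j.\end{cases}$$
The first line is exact, and the error terms in the other two lie in $\mathcal N_j$. Hence every $\nu_j$ is positive semidefinite. By (18) and (19), $P[j]\ge0$ for $j\in\mathcal C$. So all coefficients of $P$ are positive semidefinite.

**The total rank.** If $j\in\mathcal J'$ is divisible by none of $p_1,p_2,p_3$, then $T_j=0$ and $\nu_j=0$. For such $j$, $\operatorname{rank}P[j]=\operatorname{rank}w_j$, and $\operatorname{rank}w_j$ has mean $k/L$ over a period.

The number of other $j\in[0,2D]$ is at most $(12\delta+4\delta+3\delta+o(1))\,2D\le40\delta D$. Each of them contributes rank at most $k$. Since $d=2kD+O(1)$,
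$$\sum_j\operatorname{rank}P[j]\le\frac{2kD}L+40k\delta D+O(1)=\Big(\frac1{2k-1}+20\delta\Big)d+O(1).$$
Taking $\delta<\varepsilon/20$ proves Theorem 3, and with it Theorem 1 and Corollary 2. ∎
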